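# Curves with increasing chords in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curves in $\mathbb R^d$ that have *increasing chords*, that is, curves that are self-approaching in both directions. Let $c_d$ be the supremum of the ratio between the length of such a curve and the distance between its end points. Dumitrescu and Lángi asked whether $c_d$ is bounded by a polynomial in $d$. We show that it is not. One additional dimension always allows the ratio to double, and therefore $c_d\ge\frac{\pi}{6}2^d$ for $d\ge2$. In $\mathbb R^3$ this gives $4.188$, where the record since 1994 was about $3.087$.

We also prove that $c_d\le1/\omega_d$, where $\omega_d$ is the least normalized solid angle of a self-dual cone in $\mathbb R^d$. It follows that $c_3\le8$ and $c_d\le2.317^d$. If the orthant is the smallest self-dual cone, as has been conjectured, then our two bounds differ by a factor of less than $2$ in every dimension.

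## 1 Introduction

A basic measure of the quality of a path is its *detour*: its length divided by the distance between its end points. Several natural constraints on a path keep the detour bounded. One of the oldest is that the path have *increasing chords*, meaning that $|ad|\ge|bc|$ whenever the points $a,b,c,d$ lie on it in this order. A point moving along such a path approaches everything ahead of it and recedes from everything behind it. For this reason these paths are used in routing and graph drawing [1].

In the plane their largest detour is known exactly. In higher dimensions even its order of growth was unknown. Let $c_d$ be the supremum of the detours of curves with increasing chords in $\mathbb R^d$. We address the following questions:

- Is $c_d$ bounded by a polynomial in $d$? This is the first open problem of Dumitrescu and Lángi [8].
- How much detour can be gained from one additional dimension?
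- How long can a curve with increasing chords be in $\mathbb R^3$?

We answer the first question in the negative by proving that $c_{d+1}\ge2c_d$. Together with a new upper bound, this gives
$$\frac{\pi}{6}\,2^d\;\le\;c_d\;\le\;\frac1{\omega_d}\;\le\;2.317^d\qquad(d\ge2),$$
where $\omega_d$ is the least normalized solid angle of a self-dual cone. In particular, $4\pi/3\le c_3\le8$.

**Related work.** The planar question is due to Binmore [4]. Larman and McMullen [13] proved that $c_2\le2\sqrt3$, and Rote [17] proved that $c_2=2\pi/3$, attained by two sides of a Reuleaux triangle. The higher-dimensional question is part of Problem G3 in [7]. In $\mathbb R^3$, Rote gave a curve of detour about $3.087$ and an upper bound below $30$. Dumitrescu and Lángi [8] proved that $c_d\le2\left(\frac e2(d+4)\right)^{d-1}$, and report Rote's curve as the current record. Lángi and Lengyel [12] suggested that $c_d$ might grow linearly.

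More is known about the larger class of *self-approaching* curves, which only have to approach the points ahead. Manselli and Pucci [15] bounded their length by the mean width of their convex hull. Icking, Klein and Langetepe [10] found their largest planar detour using the perimeter of that hull. For this class, exponential lower bounds with base $\sqrt2$ and later $2$, and upper bounds with base about $2.3$, have been announced informally by Bubeck, reporting on work with Angel, Merchán Rodríguez and Nazarov. We know of no published account of these bounds and do not use them. We claim no priority for the general scheme of adding one thin dimension at a time. Lower bounds for self-approaching curves do not carry over to curves with increasing chords.

Our construction is related to the work of Bose, Kostitsyna and Langerman [6] on shortest self-approaching paths in polygons. They show that such a path is governed by the convex hull of its remaining part, and that it follows an involute of this hull wherever the constraint is tight. In our long curves the same constraint is nearly tight, in both directions at once. The device of replacing segments by ever finer zigzags is borrowed from laminate constructions in convex integration [16]. The resulting computation is a discrete relative of the law of the time at which the range of Brownian motion reaches a given size [11].

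Section 2 collects definitions and explains the role of involutes. In Section 3 we build planar curves of detour almost $2$ in an arbitrarily thin strip. In Section 4 we use them to double the detour of any curve. Section 5 proves the upper bound, and Section 6 discusses the remaining gap.

## 2 Preliminaries

As in [6, 8], a *curve* is a continuous map $\gamma:[0,L]\to\mathbb R^d$ made of finitely many $C^1$ pieces with non-vanishing derivative. The end points of the pieces are its *breakpoints*. For a function $f$ and parameters $t\ne u$, we write
$$f[t,u]=\frac{f(u)-f(t)}{u-t}.$$

**Definition 1.** A curve $\gamma$ has *increasing chords* if $|\gamma(t_4)-\gamma(t_1)|\ge|\gamma(t_3)-\gamma(t_2)|$ whenever $t_1\le t_2\le t_3\le t_4$.

The following two facts are standard [10, 17]. We include their short proofs.

**Lemma 1 (the normal property).** *A curve $\gamma$ has increasing chords if and only if $\langle\gamma'(t),\gamma[t,u]\rangle\ge0$ for every $t$ that is not a breakpoint and every $u\ne t$.*

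*Proof.* The inequality says that, for each $u$, the function $t\mapsto|\gamma(t)-\gamma(u)|^2$ is non-increasing on $[0,u]$ and non-increasing in reverse on $[u,L]$, that is, non-decreasing there. This is a special case of Definition 1. Conversely, it implies $|\gamma(t_4)-\gamma(t_1)|\ge|\gamma(t_4)-\gamma(t_2)|\ge|\gamma(t_3)-\gamma(t_2)|$. ∎

**Lemma 2 (nested chords).** *Let $\gamma$ have increasing chords, and let $t_1\le t_2\le t_3\le t_4$. Then $\langle\gamma'(t),\gamma(t_4)-\gamma(t_1)\rangle\ge0$ for every non-breakpoint $t\in[t_1,t_4]$, and*
$$\langle\gamma(t_3)-\gamma(t_2),\ \gamma(t_4)-\gamma(t_1)\rangle\ge0.$$

*Proof.* By Lemma 1, $\gamma'(t)$ has a non-negative inner product with both $\gamma(t_4)-\gamma(t)$ and $\gamma(t)-\gamma(t_1)$. Adding these gives the first claim. Integrating it over $[t_2,t_3]$ gives the second. ∎

Throughout, $g$ is a standard Gaussian vector in $\mathbb R^d$, and $\Phi$ is the standard normal distribution function.

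**Definition 2.** The *dual* of a set $K\subseteq\mathbb R^d$ is the closed convex cone $K^*=\{x:\langle x,y\rangle\ge0\text{ for all }y\in K\}$. We call $K$ *self-dual* if $K=K^*$. Let $\omega_d$ be the infimum of $\Pr(g\in K)$ over all self-dual cones $K\subseteq\mathbb R^d$.

The orthant is self-dual, so $\omega_d\le2^{-d}$.

### 2.1 Involutes

This subsection interprets the construction and is not used in the proofs.

Let a point move along a planar self-approaching curve, and keep a string taut around the convex hull of the remaining part. Suppose the two ends of the string at the moving point make angles $\alpha$ and $\beta$ with the direction of motion. Then the string shortens at the rate
$$\cos\alpha+\cos\beta .$$
Since $\alpha+\beta\le\pi/2$, this rate is at least $1$. It equals $1$ exactly when one angle is $0$ and the other is $\pi/2$. In that case the normal of the curve is tangent to the hull, so the curve is an involute of the hull, as in [6].

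In a thin strip, the initial length of the string is about twice the distance between the end points. A detour close to $2$ therefore requires the curve to be nearly an involute along almost all of its length. For increasing chords, this must hold for the hull of the past as well.

We achieve both by working at many widely separated scales. A typical point will then see almost the same set of chord directions forwards and backwards.

## 3 Properties of a refined zigzag

In this section we repeatedly refine the graph of the zero function, and prove the following properties of the result:

- Every edge makes an acute angle with every chord issuing from it.
- A discrete version of the length of the string never changes.
- The length of the graph almost doubles.

Fix an integer $n\ge1$ and put $\delta=\pi/(2n+6)$, so that $(n+3)\delta=\pi/2$. Fix also $h>0$ and a finite union $J\subset\mathbb R$ of disjoint compact intervals, of total length $|J|>0$.

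We maintain a continuous piecewise linear function $y:\mathbb R\to\mathbb R$ that vanishes outside $J$. Its graph over $J$ is divided into finitely many *edges*. A *chord* is a segment joining any two points of the whole graph. The *angle* of an edge or chord is the arctangent of its slope.

**Definition 3.** Every edge carries a *label* $(a,j,b)$ of integers with $a\le j\le b$, $\;a\le0\le b$ and $b-a\le n$. The angle of the edge is $j\delta$. The edge is *finished* if $b-a=n$.

Initially $y=0$, and the edges are the intervals of $J$, each labeled $(0,0,0)$.

**Definition 4.** To *refine* an unfinished edge with label $(a,j,b)$, keep its first and last quarter as edges with the same label. Replace its middle half by a zigzag of $2N$ edges of equal length, whose labels are alternately
$$\big(a,\ j+1,\ \max(b,j+1)\big)\qquad\text{and}\qquad\big(\min(a,j-1),\ j-1,\ b\big).$$

Two consecutive edges of the zigzag add up to a vector of angle $j\delta$. So the zigzag can be given the same end points as the segment it replaces, and it is then longer by the factor $1/\cos\delta$. The new labels satisfy Definition 3. All angles are at most $n\delta<\pi/2$ in absolute value, so the result is again a graph. We are free to choose $N$ in each refinement, and the change in $y$ tends to $0$ uniformly as $N\to\infty$.

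**Definition 5.** The graph is *good* if $\max|y|<h$ and there is a number $\sigma\in[0,\delta)$ with the following property. Every chord that has an end point in the interior of an edge with label $(a,j,b)$ has its angle in
$$\big[(a-1)\delta-\sigma,\ (b+1)\delta+\sigma\big].$$

The initial graph is good.

**Lemma 3.** *If an unfinished edge of a good graph is refined with $N$ large enough, then the new graph is good.*

*Proof.* Let the refined edge have label $(a,j,b)$ and lie over the interval $I$. Let $I'$ be the middle half of $I$, and let $\tau$ be the largest change in $y$. Every new edge has a label $(a',j',b')$ with $a'\le a\le j\le b\le b'$. Thus the interval of angles allowed at any given abscissa does not shrink. Consider a chord with abscissae $t$ and $u$.

**Case 1.** Both $t$ and $u$ lie in $I$. The new chord is a non-negative combination of vectors with angles $(j-1)\delta$, $j\delta$ and $(j+1)\delta$. Its angle therefore lies in $[(j-1)\delta,(j+1)\delta]$. This is contained in $[(a'-1)\delta,(b'+1)\delta]$ for every new label.

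**Case 2.** Neither $t$ nor $u$ lies in $I'$. The chord does not change.

**Case 3.** One of $t,u$ lies in $I'$ and the other lies outside $I$. Then $|t-u|\ge|I|/4$. The slope of the chord, and hence its angle, changes by at most $4\tau/|I|$.

These cases cover all chords. For large $N$ we have $\sigma+4\tau/|I|<\delta$, and $\max|y|<h$ still holds. ∎

In analogy with Section 2.1, we give an edge $e$ with label $(a,j,b)$ the *weight*
$$w(e)=\cos\big((j-a+\tfrac12)\delta\big)+\cos\big((b-j+\tfrac12)\delta\big).$$
The *string length* of the graph is $S=\sum_e w(e)\,|e|$, where $|e|$ is the length of $e$.

**Lemma 4.** *After any sequence of refinements, $S=2\cos(\delta/2)\,|J|$. Every edge satisfies $1\le w(e)\le2$, and every finished edge satisfies $w(e)\le1+3\delta$.*

*Proof.* The formula for $S$ holds initially. Consider the refinement of an edge with label $(a,j,b)$, and put $\alpha=(j-a+\frac12)\delta$. The first term of its weight is $\cos\alpha$.

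On the new edges of angle $(j+1)\delta$, the first term is $\cos(\alpha+\delta)$. On those of angle $(j-1)\delta$, it is $\cos(\alpha-\delta)$. The latter is clear if $j>a$. If $j=a$, the first entry of the label drops to $a-1$, and the term is $\cos(\delta/2)=\cos(-\delta/2)=\cos(\alpha-\delta)$.

So the first term has average $\cos\delta\cos\alpha$ over the zigzag. The second term behaves symmetrically. Hence the average weight of the replaced part is multiplied by $\cos\delta$, while its length is divided by $\cos\delta$. Thus $S$ does not change.

The two angles $\alpha,\beta$ in the definition of $w(e)$ are positive, and their sum is $(b-a+1)\delta<\pi/2$. Therefore $2\ge w(e)\ge\cos\alpha+\sin\alpha\ge1$.

A finished edge is created by a refinement that increases $b-a$, so it has $j=a$ or $j=b$. It is never refined afterwards. Its weight is
$$\cos(\delta/2)+\cos\big((n+\tfrac12)\delta\big)=\cos(\delta/2)+\sin(5\delta/2)\le1+3\delta.\qquad∎$$

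We now perform the refinements in *rounds*. In each round we refine, one after another, all edges that are unfinished at the start of the round. Each time we choose $N$ by Lemma 3. Let $\Lambda_k$ be the total length of the edges after $k$ rounds, and let $U_k$ be the total length of the unfinished ones.

**Lemma 5.** *We have $\displaystyle\lim_{k\to\infty}\Lambda_k\ge\frac{2\cos(\delta/2)}{1+3\delta}\,|J|$.*

*Proof.* A round replaces half of every unfinished edge by a zigzag, so
$$\Lambda_{k+1}-\Lambda_k=\frac12\Big(\frac1{\cos\delta}-1\Big)U_k .$$
All weights are at least $1$, so $\Lambda_k\le S$. Hence $\Lambda_k$ converges, and $U_k\to0$. By Lemma 4, $S\le(1+3\delta)\Lambda_k+2U_k$. Letting $k\to\infty$ proves the claim. ∎

**Theorem 6.** *For every $\varepsilon\in(0,1)$ there are $\kappa\in(0,1)$ and $M>0$ with the following property. For every $J$ as above and every $h>0$, there is a continuous piecewise linear function $y:\mathbb R\to\mathbb R$, with finitely many breakpoints and vanishing outside $J$, such that:*

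1. *$|y|\le h$ and $|y'|\le M$;*
2. *$y'(t)\,y[t,u]\ge\kappa-1$ for every non-breakpoint $t$ and every $u\ne t$;*
3. *$\int_J\sqrt{1+y'(t)^2}\,dt\ge(2-\varepsilon)|J|$.*

*Proof.* Choose $n$ so that $2\cos(\delta/2)/(1+3\delta)>2-\varepsilon$. Put $\kappa=\sin\delta$ and $M=\tan(n\delta)$. By Lemma 5, property 3 holds after finitely many rounds. The graph is then good, and property 1 follows. We count all end points of edges as breakpoints.

Property 2 is trivial for $t\notin J$, where $y'(t)=0$. Otherwise $t$ lies under the interior of an edge with some label $(a,j,b)$ and angle $\varphi=j\delta$. The chord over $t$ and $u$ has an angle $\psi$ between $(a-2)\delta$ and $(b+2)\delta$. Hence $|\varphi-\psi|\le(n+2)\delta=\pi/2-\delta$, and
$$1+y'(t)\,y[t,u]=1+\tan\varphi\tan\psi=\frac{\cos(\varphi-\psi)}{\cos\varphi\cos\psi}\ge\sin\delta.\qquad∎$$

It is essential below that $\kappa$ and $M$ do not depend on $J$ or $h$.

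## 4 Existence of long curves

We now use the function of Theorem 6 as an additional coordinate of a given curve. Locally the given curve is almost straight, so Theorem 6 controls the short chords. A slight stretch creates the slack needed for the long chords.

**Theorem 7.** *Let $\gamma$ be a curve with increasing chords in $\mathbb R^d$ of detour $r$. There are curves with increasing chords in $\mathbb R^{d+1}$, arbitrarily close to $\gamma$ in the uniform norm, whose detour exceeds any prescribed number less than $2r$. They can be chosen polygonal if $\gamma$ is polygonal. In particular, $c_{d+1}\ge2c_d$.*

*Proof.* Scale $\gamma$ so that $v=\gamma(L)-\gamma(0)$ is a unit vector, and parameterize it by arc length. Then $L=r$. Fix $\varepsilon\in(0,1)$, and take $\kappa$ and $M$ from Theorem 6.

Choose a finite union $J\subset(0,L)$ of disjoint compact intervals that contains no breakpoint of $\gamma$ and has $|J|\ge L-\varepsilon$. By uniform continuity there is $\rho>0$ such that, whenever $t\in J$ and $|u-t|\le\rho$, the parameter $u$ lies in the same smooth piece as $t$ and $\langle\gamma'(t),\gamma'(u)\rangle\ge1-\kappa$. Averaging over the parameter gives
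$$\langle\gamma'(t),\gamma[t,u]\rangle\ge1-\kappa\qquad(t\in J,\ 0<|u-t|\le\rho).\tag{1}$$

Take $y$ from Theorem 6 with $h=\min\{\varepsilon,\ \varepsilon^2\rho/(2M)\}$, and define
$$\Gamma(t)=\big(\gamma(t)+\varepsilon t\,v,\ y(t)\big)\in\mathbb R^{d+1}.$$

We verify the normal property. Let $t$ be a breakpoint of neither $\gamma$ nor $y$, and let $u\ne t$. By Lemma 2, both $\langle\gamma'(t),v\rangle$ and $\langle\gamma[t,u],v\rangle$ are non-negative. Therefore
$$\langle\Gamma'(t),\Gamma[t,u]\rangle\ \ge\ \langle\gamma'(t),\gamma[t,u]\rangle+\varepsilon^2+y'(t)\,y[t,u].\tag{2}$$
The first term on the right is non-negative by Lemma 1.

**Case 1.** $t\notin J$. Then $y'(t)=0$, and the right side of (2) is positive.

**Case 2.** $t\in J$ and $|u-t|\le\rho$. The first term is at least $1-\kappa$ by (1). The last term is at least $\kappa-1$ by Theorem 6.

**Case 3.** $t\in J$ and $|u-t|>\rho$. Then $|y'(t)\,y[t,u]|\le2Mh/\rho\le\varepsilon^2$.

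In all cases the right side of (2) is non-negative, so $\Gamma$ has increasing chords.

Since $\langle\gamma'(t),v\rangle\ge0$, we have $|\Gamma'(t)|^2\ge1+y'(t)^2$. The length of $\Gamma$ is thus at least $(2-\varepsilon)(L-\varepsilon)$. Its end points are at distance $1+\varepsilon L$, because $y(0)=y(L)=0$. As $\varepsilon\to0$, the ratio of these two numbers tends to $2r$, and $\Gamma$ tends uniformly to $(\gamma,0)$. If $\gamma$ is polygonal, then so is $\Gamma$. ∎

**Corollary 8.** *For every $d\ge2$ we have $c_d\ge\frac\pi6\,2^d$. Already for polygonal chains with increasing chords in $\mathbb R^d$, the supremum of the detours is at least $2^{d-1}$. In particular, no polynomial in $d$ bounds $c_d$.*

*Proof.* Two sides of a Reuleaux triangle form a planar curve with increasing chords of detour $2\pi/3$ [17]. Apply Theorem 7 $d-2$ times. For polygonal chains, start from a segment in $\mathbb R^1$ and apply it $d-1$ times. ∎

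## 5 An upper bound on the detour

We adapt the mean width method of Manselli and Pucci [15]. That method projects the curve onto a random direction and counts the progress made at times when the projection lies below its whole future. Used as it stands, it loses a factor that grows with $d$. For curves with increasing chords we can also impose a condition on the past, and this removes the loss.

Let $\gamma:[0,L]\to\mathbb R^d$ have increasing chords. Parameterize it by arc length, and normalize it so that $\gamma(L)=0$ and $|\gamma(0)|=1$. Then $L$ is its detour, and $|\gamma(t)|\le1$ for all $t$. For $g\in\mathbb R^d$, put $p_g(t)=\langle g,\gamma(t)\rangle$ and
$$T(g)=\{t\in[0,L]:\ p_g(u)\ge p_g(t)\text{ for all }u\ge t,\ \text{ and }\ p_g(u)\le0\text{ for all }u\le t\}.$$
The set of pairs $(g,t)$ with $t\in T(g)$ is closed. Define the *depth*
$$X(g)=\max_{t\in T(g)}\big(-p_g(t)\big)\ge0,$$
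with $X(g)=0$ if $T(g)$ is empty.

**Lemma 9.** *We have $\sqrt{2/\pi}\;\omega_d\,L\le\mathbb E\,X(g)$.*

*Proof.* First fix $g$ with $T(g)$ non-empty. The function $m(t)=\min_{u\ge t}p_g(u)$ is Lipschitz and non-decreasing, and $m(L)=0$. It agrees with $p_g$ on $T(g)$, so $m'=p_g'$ almost everywhere on $T(g)$. With $t_0=\min T(g)$, we get
$$\int_{T(g)}p_g'(t)\,dt\le m(L)-m(t_0)=-p_g(t_0)\le X(g).\tag{3}$$
The inequality between the outer terms also holds when $T(g)$ is empty.

Now fix a non-breakpoint $t\in(0,L)$, and put $v=\gamma'(t)$. Consider the chords
$$\gamma(u)-\gamma(t)\quad(t\le u\le L)\qquad\text{and}\qquad\gamma(L)-\gamma(u)\quad(0\le u\le t).$$
Their parameter intervals are totally ordered by inclusion. By Lemma 2, their pairwise inner products are non-negative.

By Zorn's lemma, extend these chords to a maximal set $K$ with non-negative pairwise inner products. Then $K\subseteq K^*$. Any vector of $K^*$ could be added to $K$, so maximality gives $K=K^*$. In particular, $K$ is a closed convex cone, and it contains $v$, which is the limit of $\gamma[t,u]$ as $u\downarrow t$.

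If $g\in K$, then $g$ has a non-negative inner product with all the chords above, which means that $t\in T(g)$. Moreover, $p_g'(t)=\langle g,v\rangle$ is non-negative whenever $t\in T(g)$. Hence
$$\mathbb E\big[p_g'(t)\,\mathbf 1_{t\in T(g)}\big]\ge\mathbb E\big[\langle g,v\rangle\,\mathbf 1_{g\in K}\big].$$

Write $g=\xi v+g^\perp$, where $\xi$ is standard normal and independent of $g^\perp$. Since $v\in K=K^*$, we have $K+\mathbb R_{\ge0}v\subseteq K$, and $\xi\ge0$ on $K$. So for fixed $g^\perp$, the set of $\xi$ with $g\in K$ is either empty or a half-line $[\xi_0,\infty)$ with $\xi_0\ge0$. Because $\mathbb E[\xi\mid\xi\ge\xi_0]\ge\mathbb E[\xi\mid\xi\ge0]=\sqrt{2/\pi}$, we obtain
$$\mathbb E\big[p_g'(t)\,\mathbf 1_{t\in T(g)}\big]\ge\sqrt{2/\pi}\,\Pr(g\in K)\ge\sqrt{2/\pi}\;\omega_d .$$
Integrate over $t$, exchange the integrals (the integrand is non-negative), and apply (3). ∎

The next lemma uses the Gaussian isoperimetric inequality [5]: if $A$ is a Borel set with $\Pr(g\in A)=\Phi(a)$, then $\Pr(\operatorname{dist}(g,A)<R)\ge\Phi(a+R)$ for every $R>0$.

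**Lemma 10.** *We have $\mathbb E\,X(g)\le\sqrt{2/\pi}$.*

*Proof.* Fix $R>0$, and let $A$ be the closed set $\{g:X(g)\ge R\}$. Take $g_1,g_2\in A$, and times $t_i\in T(g_i)$ with $p_{g_i}(t_i)\le-R$. By symmetry we may assume that $t_1\le t_2$. The condition on the past in the definition of $T(g_2)$ gives $p_{g_2}(t_1)\le0$. Therefore
$$\langle g_1+g_2,\gamma(t_1)\rangle\le-R,$$
and so $|g_1+g_2|\ge R$. Thus the sets $A$ and $-A$, which have the same probability, are at distance at least $R$.

If this probability is positive, write it as $\Phi(a)$. The isoperimetric inequality gives $\Phi(a+R)+\Phi(a)\le1$, that is, $a\le-R/2$. Hence $\Pr(X\ge R)\le\Phi(-R/2)$, and
$$\mathbb E\,X\le\int_0^\infty\Phi(-R/2)\,dR=\sqrt{2/\pi}.\qquad∎$$

Lemmas 9 and 10 together give the upper bound.

**Theorem 11.** *For every $d$ we have $c_d\le1/\omega_d$.*

It remains to bound $\omega_d$ from below. The next lemma is a simplified form of the convolution argument of Hall, Prymak and Sujsuntinukul [9], who credit the asymptotic estimate for self-dual cones to an announcement of Nazarov. We include it to make an exponential upper bound self-contained.

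**Lemma 12.** *We have $\omega_d\ge(1+\sqrt2)^{-d}$.*

*Proof.* Let $K$ be self-dual, let $q=\Pr(g\in K)$, and let $\phi$ be the standard Gaussian density. By Moreau's decomposition, every $x\in\mathbb R^d$ can be written as $x=a-b$ with $a,b\in K$ and $\langle a,b\rangle=0$. In particular, $K$ has interior points, so $q>0$.

For $z\in K$, the points $a+z$ and $b+z$ lie in $K$ and differ by $x$. Since $|a+b|=|x|$,
$$|a+z|^2+|b+z|^2\le|x|^2+2|z|^2+2|x||z|\le\big(1+\tfrac1{\sqrt2}\big)|x|^2+(2+\sqrt2)|z|^2 .$$
Integrating over pairs of points of $K$ according to their difference $x$, we get
$$q^2\ge\int_{\mathbb R^d}\int_K\phi(a+z)\,\phi(b+z)\,dz\,dx\ge\big(1+\tfrac1{\sqrt2}\big)^{-d/2}(2+\sqrt2)^{-d/2}\,q=(1+\sqrt2)^{-d}q.\qquad∎$$

Two sharper results are available.

- Hall, Prymak and Sujsuntinukul [9, Proposition 6.1] prove that $\liminf_{d\to\infty}\omega_d^{1/d}\ge0.4317$. Products of self-dual cones are self-dual, so $\omega_{kd}\le\omega_d^{\,k}$. It follows that $\omega_d\ge0.4317^d$ for every $d$.
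- Leichtweiss [14] proved that, among convex sets of constant width $w\le\pi/2$ on the unit sphere in $\mathbb R^3$, the Reuleaux triangle has the least area. A self-dual cone meets the sphere in a set of constant width $\pi/2$, and the Reuleaux triangle of that width is an octant. Hence $\omega_3=1/8$.

Combining these with Corollary 8 and Theorem 11, we obtain the following.

**Corollary 13.** *For every $d\ge2$ we have $\frac\pi6\,2^d\le c_d\le2.317^d$. Moreover, $4\pi/3\le c_3\le8$.*

## 6 Thin curves and the remaining gap

**Thin curves.** Call a curve *$\eta$-thin* if its end points are at distance $1$ and it stays within distance $\eta$ of the segment joining them. For thin curves in the plane and in space, our construction is optimal.

**Theorem 14.** *As $\eta\to0$, the supremum of the lengths of $\eta$-thin curves with increasing chords tends to $2$ in $\mathbb R^2$ and to $4$ in $\mathbb R^3$.*

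*Proof.* The lower bounds follow by applying Theorem 7 to a segment once or twice, and rescaling.

For the upper bounds, use the notation of Section 5. Thinness gives $X(g)\le\max\{0,-p_g(0)\}+\eta|g|$, so $\mathbb E\,X\le1/\sqrt{2\pi}+\eta\sqrt d$. By Lemma 9,
$$L\le\frac{1}{\omega_d}\Big(\frac12+\eta\sqrt{\pi d/2}\Big).$$
The self-dual cones in the plane are the quadrants, so $\omega_2=1/4$. We saw above that $\omega_3=1/8$. ∎

**The remaining gap.** We have not determined $c_d$ exactly for any $d\ge3$, and our unconditional bounds place the base of its growth between $2$ and $2.317$.

It has been conjectured that the orthant is the smallest self-dual cone, that is, that $\omega_d=2^{-d}$; see Bezdek [2, 3]. None of our results assumes this. In any dimension $d\ge2$ where it holds, Corollary 8 and Theorem 11 give
$$\frac\pi6\le\frac{c_d}{2^d}\le1 .$$
By Theorem 7, the sequence $c_d/2^d$ is non-decreasing. It rises from $1/2$ to $\pi/6$ between $d=1$ and $d=2$. We leave open whether it ever rises again, and in particular whether $c_3>4\pi/3$.
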